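\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\def\K{\mathbb K}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\fq{\mathbb F_{q^2}}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\bX{\bar{\mathcal X}}
\def\eps{\varepsilon}
\def\ord{{\rm ord}}

\begin{document}

\title[Maximal curves and non-gaps]{On maximal curves of genus at least $cq^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\fq$-maximal curve is known to be a quotient of the Hermitian curve once its genus $g$ exceeds a bound of size $q^{5/3}/2$. We characterize these quotients in the wider range $g\ge cq^{3/2}$ by the number $N$ of positive Weierstrass non-gaps up to $q+1$ at a rational point. The quotients have $N\ge q^2/(4g)$, and all other maximal curves have $N<2+q^5/(7g^3)$. If $q$ is the square of a prime, every maximal curve in this range is such a quotient.
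\end{abstract}

\maketitle

{\bf 1.} Let $q$ be a power of a prime $p$. A nonsingular projective geometrically irreducible curve $\cX$ of genus $g$ over $\fq$ is {\em $\fq$-maximal} when it has
$$
q^2+1+2qg
$$
rational points. Its linear system $\cD:=|(q+1)P_0|$ does not depend on the rational point $P_0$ \cite{fgt}. The number $N:=\dim(\cD)$ counts the positive Weierstrass non-gaps at $P_0$ that are at most $q+1$.

One has $g\le q(q-1)/2$ \cite{ih}, with equality only for the Hermitian curve $\cH: y^q+y=x^{q+1}$ \cite{rs}. This is also the only case with $N=2$. Call $\cX$ a {\em Hermitian quotient} if it is $\fq$-isomorphic to $\cH/G$ for a group $G$ of automorphisms of $\cH$.

The next genus is $\lfloor(q-1)^2/4\rfloor$ \cite{ft}. A curve of this genus was shown to be a Hermitian quotient by Fuhrmann, Garcia and Torres \cite{fgt} for $q$ odd, and by Abd\'on and Torres \cite{at} for $q$ even when $q/2$ is a non-gap at some point. Korchm\'aros and Torres \cite{kt2} removed that hypothesis and reached all $g>(q^2-q+4)/6$; see \cite{bmn}, \cite{ta} for later progress. The strongest result of this kind in the literature is due to Ma and Wang \cite[Thm. A]{mw}: for $q\ge125$, a maximal curve with
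\begin{equation}\label{MW}
g>(q^{5/3}-2q+q^{2/3})/2
\end{equation}
is a Hermitian quotient. When $q$ is a cube this is sharp, because of the Giulietti--Korchm\'aros curve \cite{gk}.

So below (\ref{MW}) the genus alone cannot decide for every $q$. We show that the genus together with a condition on non-gaps, as in \cite{at}, does decide down to the order $q^{3/2}$.

\begin{theorem*}
There is an absolute constant $c$ with the following property. Let $\cX$ be an $\fq$-maximal curve, other than $\cH$, of genus $g\ge cq^{3/2}$. Then the following are equivalent:
\begin{enumerate}
\item $\cX$ is a Hermitian quotient;
\item $N\ge q^2/(4g)$;
\item $(N-2)g^3\ge q^5/7$.
\end{enumerate}
Moreover, they all hold if $g\ge q^2/p$.
\end{theorem*}

\begin{corollary}\label{cor1}
For $q=p^2$, every $\fq$-maximal curve of genus $g\ge cq^{3/2}$ is a Hermitian quotient.
\end{corollary}

\begin{corollary}\label{cor2}
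An $\fq$-maximal curve of genus $g\ge cq^{3/2}$ that has a positive non-gap $m\le 2g^3/q^4$ at a rational point is a Hermitian quotient.
\end{corollary}

For Corollary \ref{cor2}, note that $N\ge\lfloor q/m\rfloor+1$, so $N-2\ge q/(3m)$ if $N\ge3$.

In (3) the proof allows any number less than $8$ in place of $7$, with $c$ depending on it. The Giulietti--Korchm\'aros curve has $N=3$ and rules out any number greater than $8$. For $N=3$, condition (3) adds nothing to \cite{mw}; for every $N\ge4$ it reaches below (\ref{MW}). We have not computed $c$, so nothing is claimed for small $q$. One may expect every maximal curve with $g\ge cq^{3/2}$ that fails (3) to be a quotient of the Giulietti--Korchm\'aros curve. We do not prove this.

As in \cite[\S\S8--13]{mw}, we place $\cX$ on a surface $S$ of degree $d$ close to $q^2/(2g)$, use heights to see that certain hyperplane sections of $S$ are rational, and build a map $\P^2\to S$. There $d$ is at most about $q^{1/3}$, whereas here it may be of order $q^{1/2}$. The main new step is Claim \ref{subline}, which says that $\cX$ cuts a copy of $\P^1(\mathbb F_q)$ on the general such section. Its proof uses the principle that a positive normal bundle forces formal sections to vanish; cf. \cite{ha}, \cite{bo}.

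\medskip
{\bf 2. Proof of the Theorem.} Since $N\ge3$, (2) gives $N-2\ge q^2/(12g)$, and (3) follows. We prove $(1)\Rightarrow(2)$ in \S5 and the last assertion in \S4. This section reduces $(3)\Rightarrow(1)$ to Proposition \ref{prop1}.

We work over $\K:=\bar{\mathbb F}_q$ and set
$$
Q:=q+1,\qquad k:=(2g+2q)/Q,\qquad \eps:=q^{3/2}/g .
$$
We take $\eps$ small enough, which makes $q$ large. All implied constants are absolute.

Write $a\cdot b=\sum a_ib_i$, and let $a^\perp$ be the hyperplane defined by $a$. The superscript $[n]$ raises coordinates or coefficients to the $n$th power, and $\bar Y:=Y^{[q]}$ for a variety $Y$. By \cite{kt1}, $\cD$ is very ample, and a subsystem embeds $\cX$ over $\fq$ as a nondegenerate curve of degree $Q$ on the variety $\sum X_i^{q+1}=0$ in some $\P^r$. Here $r\ge3$ because $\cX$ is not $\cH$, and
\begin{equation}\label{fund}
(P^{[q]})^\perp\ \text{ cuts }\ qP+P^{[q^2]}\ \text{ on }\cX\qquad(P\in\cX).
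\end{equation}

Let $F:=\K(\cX)$. The {\em height} $h$ of a projective point over $F$ is the degree of the corresponding morphism from $\cX$, divided by $Q$. It extends to $\bar F$ in the usual way. It applies to subspaces through their Pl\"ucker vectors, and to forms through their coefficients. We use the following standard properties.
\begin{enumerate}
\item[(H1)] $h(W^\perp)=h(W)$, and both $h(W+W')$ and $h(W\cap W')$ are at most $h(W)+h(W')$.
\item[(H2)] $h(GG')=h(G)+h(G')$ for forms $G,G'$.
\item[(H3)] If a form $G$ of degree $\mu$ vanishes at a point $a$ of a line $W$, but not on $W$, then $h(a)\le h(G)+(\mu+1)h(W)$.
\end{enumerate}
For (H3), apply (H2) in a basis of $W$ whose entries are Pl\"ucker coordinates.

Let $v\in\cX(F)$ be the generic point and $T$ its tangent line. Put $u_1:=v^{[q]}$ and $u_2:=v^{[1/q]}$. Then
$$
h(v)=1,\quad h(T)=k,\quad h(u_1)=q,\quad h(u_2)=1/q,
$$
and $v^\perp$ cuts $u_1+qu_2$ on $\bX$.

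\begin{lemma}\label{kneser}
Let ${\rm Spec}\,E\to{\rm Spec}\,E_0$ be the generic hyperplane section of an integral projective curve of degree $n$. For nonzero $E_0$-subspaces $A,B\subseteq E$,
$$
\dim AB\ge\min(n,\dim A+\dim B-1).
$$
In particular, a nondegenerate integral curve of degree $n$ in $\P^m$, $m\ge2$, has arithmetic genus at most $n^2/(2(m-1))$.
\end{lemma}
\begin{proof}
The extension $E/E_0$ is separable. Its Galois group is doubly transitive, because the triples $(P,P',H)$ with $P\ne P'$ on the curve and in the hyperplane $H$ form an irreducible variety. So there is no proper intermediate field. By \cite{hlx}, $\dim AB\ge\dim A+\dim B-\dim E_1$, where $E_1$ is the field stabilizing $AB$. This gives the first assertion.

Hence the section imposes at least $\min(n,i(m-1)+1)$ conditions on forms of degree $i$. Castelnuovo's count then bounds the arithmetic genus by $\sum_{i\ge1}\max(0,n-1-i(m-1))$.
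\end{proof}

\begin{lemma}\label{surface}
The curve $\cX\subset\P^N$ lies on an integral surface $\hat S$, defined over $\fq$, of degree $\hat d=O(q^2/g)$.
\end{lemma}
\begin{proof}
Put $a(j):=h^0(\cO_\cX(j))-h^0(\cO_\cX(j-1))$, so that $g=\sum_{j\ge1}(Q-a(j))$. By Lemma \ref{kneser}, $a(i)=Q$ for $i\ge j\lceil q/(a(j)-1)\rceil$. Hence $a(j)\le Dj$ for $j\ge1$, where $D:=\lceil4qQ/g\rceil$. Note that $6D^2<Q$.

It follows that $h^0(\cO_\cX(3D))<\binom{3D+3}{3}$. So any four linear forms satisfy a relation of degree $3D$ on $\cX$. In general coordinates we get, for each $i\ge3$, such a relation $G_i(X_0,X_1,X_2,X_i)$ that is monic in $X_i$.

Let $x:=X_1/X_0$, and let $Z={\rm Spec}\,F$ be the section of $\cX$ by $X_1=xX_0$ over $\K(x)$. Its Hilbert function satisfies $H(j)\le Dj$. We use the theorems of Macaulay and Gotzmann \cite[\S\S4.2--4.3]{bh}, as in \cite{bgm}. The first difference $\Delta H$ is at most $2D$ somewhere in $(2D,4D]$, and from there on it does not increase. So there is $j\in(2D,6D]$ with
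$$
\Delta H(j)=\Delta H(j+1)=s\le2D .
$$
Here $s>0$ because $H(j)<Q$.

Let $J$ be generated by the equations of $Z$ of degree at most $j$. By Gotzmann's theorems, $J$ modulo $X_0$ is $j$-regular and its quotient has Hilbert function $s$ in all degrees $\ge j$. Its syzygies are thus generated in degrees $\le j+1$. These lift to $J$, since $X_0$ does not vanish on $Z$. So $X_0$ is not a zero divisor modulo $J$, and $V(J)$ has Hilbert polynomial $H(j)+s(i-j)$.

A one-dimensional scheme of degree $s$ has Euler characteristic at least $-s^2/2$. If $Z$ were isolated in $V(J)$, removing it would give $Q\le H(j)$, which is false. So $Z$ lies on an integral curve over $\K(x)$ of degree at most $2D$. By B\'ezout's theorem each $G_i$ vanishes on this curve.

The curve sweeps out a surface $\hat S\supset\cX$. Because of the $G_i$, this surface misses $X_0=X_1=X_2=0$, so its degree equals that of the curve. Finally $\hat S$ equals its conjugate over $\fq$, since both contain $\cX$ and $4D^2<Q$.
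\end{proof}

Let $S\subset\P^r$ be the projection of $\hat S$. It is a surface containing $\cX$, of degree $d\le\hat d$, and
$$
\hat d^{\,2}=O(\eps^2q),\qquad \hat d=O(\eps^2k).
$$
Both surfaces are smooth at $v$, since their general hyperplane sections have fewer than $Q$ singular points. Let $\cT$ be the tangent plane of $S$ at $v$, and put
$$
t:=h(\cT),\qquad C:=\bar S\cap v^\perp .
$$
Since $\bar S^{[q]}=S$, every statement below has a conjugate in which $S$ and $\bar S$ are exchanged.

Let $\Phi$ be the Chow form of $\bar S$, a form of degree $d$ on $\bigwedge^3\K^{r+1}$. Suppose that $\theta$ is a line and that $\theta^\perp$ cuts a finite cycle $\sum c_i$ on $\bar S$. Then $\Phi(\theta\wedge e)$ is proportional to $\prod(c_i\cdot e)$, and (H2) gives
\begin{equation}\label{chow}
\textstyle\sum h(c_i)\le d\,h(\theta).
\end{equation}

\begin{lemma}\label{incidence}
The surface $I:=\{(u,P)\in\bar S\times\cX:u\cdot P=0\}$ is irreducible and generically \'etale over $\bar S$. The curve $C$ is geometrically irreducible and generically reduced. The set $\bar S\cap T^\perp$ is finite, and $q\le dk$.
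\end{lemma}
\begin{proof}
The map $I\to\bar S$ is finite and flat. By (\ref{fund}), its fibre over the generic point of $\bX$ consists of two reduced points, of degrees $1$ and $q$. So if $I$ were reducible, one component would give a nonconstant rational map $\bar S\dashrightarrow\cX$. This is impossible, as a hyperplane section of $\bar S$ has genus less than $d^2<g$.

The map is \'etale at the point of degree one. Hence $T^\perp\not\supset C$. The curve $C$ is irreducible over $F$ and has the smooth $F$-point $u_1$, so it is geometrically irreducible. Finally $u_1\in T^\perp$, and (\ref{chow}) gives $q\le dk$.
\end{proof}

Let $S'$ be the minimal desingularization of $S$, with hyperplane class $L$, and regard $\cX$ as a curve on $S'$. Put
$$
M:=K_{S'}+3L,\qquad \nu:=M\cdot\cX/Q .
$$
Define $\hat\nu$ in the same way from $\hat S$. The Pl\"ucker coordinates of the tangent plane are sections of $M$, so $t\le\nu$.

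\begin{lemma}\label{hodge}
The following hold for $(S,r,d,\nu)$, and likewise for $(\hat S,N,\hat d,\hat\nu)$.
\begin{enumerate}
\item $\cX^2=(k+1-\nu)Q$ and $dk-q\le d\nu$.
\item $A\cdot\cX=(1+O(\eps))(Q/d)\,A\cdot L$ for every nef class $A$.
\item $\nu\le(1+O(\eps))(d/(r-2)+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is the adjunction formula together with the Hodge inequality $\cX^2\le Q^2/d$.

The class $M$ is nef by the cone theorem \cite{mo}. Indeed, an extremal curve $\Gamma$ has $-3\le K_{S'}\cdot\Gamma<0$, and $L\cdot\Gamma\ge1$ by minimality. A general member of $|L|$ maps birationally onto a hyperplane section of $S$, so Lemma \ref{kneser} gives
$$
M\cdot L\le d^2/(r-2)+2d .
$$
From $q\le dk$ and (1) we get $Q^2/d-\cX^2\le\nu Q$. The Cauchy--Schwarz inequality on the orthogonal complement of $L$ now gives, for $A$ nef,
$$
|A\cdot\cX-(Q/d)A\cdot L|\le(Q/d)(A\cdot L)\sqrt{d\nu/Q}.
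$$
Taking $A=M$ shows that $d\nu/Q=O(\eps^2)$. Items (2) and (3) follow.
\end{proof}

The lines of $\cT$ through $v$ form a pencil, which is a line of height $t+1$ in Pl\"ucker space. Let $\phi$ be the rational map from $C$ to this pencil given by
$$
\phi(u):=\cT\cap u^\perp,
$$
and let $\delta$ be its degree. Thus $\phi(u)$ is the tangent of $S\cap u^\perp$ at $v$.

Let $v,a,b$ span $\cT$, put $\omega:=v\wedge a\wedge b$, and let $e$ be a general constant vector. The map $u\mapsto(\alpha:\beta:\gamma)=(u\cdot a:u\cdot b:u\cdot e)$ is a morphism on $C$. The image cycle has equation
\begin{equation}\label{plane}
\Phi(\theta\wedge e+\gamma\omega)=\sum_{i=\mu}^d\gamma^{d-i}\Phi_i(\theta,\omega)=0,\qquad\theta=v\wedge(\alpha b-\beta a).
\end{equation}
Here $\Phi_i$ is a constant form of bidegree $(i,d-i)$, and $\mu$ is the least index for which $\Phi_i$ is not zero on the whole pencil. The map $\phi$ is the projection from $(0:0:1)$, so $\delta=d-\mu$.

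\begin{lemma}\label{dichotomy}
The points $u_1,u_2$ are smooth on $C$ and lie outside $\cT^\perp$. The map $\phi$ is nonconstant and separable. If $\delta>1$, then $k\le(d+1)(\nu+1)$.
\end{lemma}
\begin{proof}
For a general constant space $\Lambda$ of codimension two, the line $\theta$ joining $v$ to $\cT\cap\Lambda$ has height at most $t+1$, and $\bar S\cap\theta^\perp$ is finite. Since $q>d(t+1)$, (\ref{chow}) shows that $u_1\notin\cT^\perp$. So $S\cap u_1^\perp$ is smooth at $v$, and by conjugation $C$ is smooth at $u_2$. The same two properties for the remaining point come from the simple intersection in (\ref{fund}).

We have $\phi(u_1)=T$. As $dk<2q$, (\ref{chow}) shows that $u_1$ occurs only once in $\bar S\cap T^\perp$. So $\phi$ is nonconstant and unramified at $u_1$.

If $\delta>1$, then $\phi$ takes the value $T$ on another branch of $C$. Its centre $c'$ lies in $T^\perp$ and differs from $u_1$. If $c'\notin\cT^\perp$, then $T=\cT\cap c'^\perp$, and so
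$$
k\le t+h(c')\le t+dk-q\le(d+1)\nu .
$$
If $c'\in\cT^\perp$, then $T$ is a tangent direction of (\ref{plane}) at $(0:0:1)$. Thus $\Phi_\mu(T,\omega)=0$, and (H3) gives
$$
k\le(d-\mu)t+(\mu+1)(t+1)\le(d+1)(\nu+1).\qedhere
$$
\end{proof}

These constructions also make sense at the generic point $\tilde v$ of $S$, where we write $\tilde C,\tilde\phi,\tilde\delta$. By specialization, $\tilde C$ is geometrically irreducible and generically reduced, $\tilde\phi$ is separable, and $\tilde\delta\ge\delta$.

\begin{proposition}\label{prop1}
If $\delta=1$, then $\cX$ is $\fq$-isomorphic to $\cH/G$ for a group $G$ of order $d$.
\end{proposition}

Granting this, suppose that $\cX$ is not a Hermitian quotient, so that $\delta>1$. If $d=\hat d$, then $\hat S\to S$ is finite and birational, so $\nu=\hat\nu$ and Lemma \ref{dichotomy} applies. If $d<\hat d$, then $k\le\hat dk-q\le\hat d\hat\nu$. In both cases $k\le(\hat d+1)(\hat\nu+1)$. By Lemma \ref{hodge},
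$$
(N-2)k\le(1+O(\eps))\hat d^{\,2}\qquad\text{and}\qquad\hat dk\le(1+O(\eps))q .
$$
Hence $8(N-2)g^3\le(1+O(\eps))q^5$, and (3) fails. This proves $(3)\Rightarrow(1)$.

\medskip
{\bf 3. Proof of Proposition \ref{prop1}.} The inverse of $\phi$ is a parametrization $\theta\mapsto u(\theta)$ of $C$ over $F$. Put $\theta_i:=\phi(u_i)$.

The pencils of lines form a ruled surface $\Pi_0\to\cX$, with fibre class $f$. Let $\Pi\to\Pi_0$ be a sequence of blow-ups on which $u$ becomes a morphism $\rho:\Pi\to\bar S'$. By Lemma \ref{incidence}, $\rho$ is separable, so $K_\Pi-\rho^*K_{\bar S'}$ is effective. Intersecting with $f$ gives $K_{S'}\cdot L\le-2$. Hence $M\cdot L\le3d$, and $t\le\nu=O(1)$ by Lemma \ref{hodge}(2).

\begin{fact}\label{generic}
We have $\tilde\delta=1$.
\end{fact}
\begin{proof}
Evaluate $\Phi_i$ on the line joining a variable point of $S$ to the intersection of its tangent plane with a constant $\Lambda$. This gives a section of $iL+dM$, which vanishes on $\cX$ when $i\le d-2$. Since $(iL+dM)\cdot L\le4d^2<Q$, it then vanishes identically.
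\end{proof}

Let $\cO$ be the local ring of $S$ along $\cX$, with uniformizer $y$. Let $x\in\cO$ be separating on $\cX$, and use the slope $\theta=dy/dx$ as coordinate on the pencil.

The curves $C$ and $\tilde C$ form a family over $\cO$. The map from this family to the $\theta$-line is birational, and it is \'etale at $u_1$ and $u_2$. So it is a local isomorphism there. The divisor cut by $\bX$ on the family is therefore given by a monic polynomial $\Psi\in\cO[\theta]$ of degree $Q$. Over $\hat\cO=F[[y]]$ write
$$
\Psi=\Psi_0+y\Psi_1+\cdots,\qquad\Psi_0=\theta(\theta^q-s).
$$
Here $s':=ds/dx\ne0$, because $F(\theta_2)=F(u_2)=F^{1/q}$.

Call a binary form of degree $Q$ {\em special} if it has the shape
$$
a_1\theta^{q+1}+a_2\theta^q+a_3\theta+a_4,
$$
and call $a_1a_4-a_2a_3$ its {\em determinant}. The special forms make up a $GL_2$-stable subspace, on which the determinant is a relative invariant.

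\begin{fact}\label{firstorder}
Modulo $y^2$, the form $\Psi$ is special, with determinant $s'y$.
\end{fact}
\begin{proof}
Differentiation along the curves $S\cap u^\perp$ is a derivation of the shape $\partial_x+\theta\partial_y+\lambda\partial_\theta$. It is regular at $u_2$, because $u_2\notin\cT^\perp$. It kills all functions of $u$, so it preserves the ideal $(\Psi)$ at $u_2$.

Reducing modulo $(y,\theta^q-s)$ gives $\theta(\Psi_1-s')\equiv0$. Thus $\Psi_1=s'+s_1(\theta^q-s)$ with $s_1\in F$, and both assertions follow.
\end{proof}

\begin{claim}\label{subline}
The form $\Psi$ is special.
\end{claim}

We first deduce the proposition from the claim.

Work over $\bar F$. Choose new local coordinates $\xi,\eta$ on $S$, vanishing at $v$, such that the slope $\theta=d\eta/d\xi$ has $\theta_1=\infty$ and $\theta_2=0$. For $\theta$ transcendental, $u(\theta)$ is a generic point of $\bar S$. By the conjugate of Fact \ref{generic}, the curve $C_\theta:=S\cap u(\theta)^\perp$ is rational over $\bar F(\theta)$. It passes through $v$ with slope $\theta$.

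Take a rational parameter $z$ on $C_\theta$ with $z-1/\xi$ regular at $v$. By the conjugate of the claim, the $q$ points of $\cX\cap C_\theta$ other than $v$ are given by
\begin{equation}\label{affine}
z^q+Az+B=0,\qquad A,B\in\bar F(\theta),\quad A\ne0 .
\end{equation}
The coefficient $A$ does not depend on the choice of $z$. Near $\theta=\infty$ we use $\eta$, $z/\theta$ and $A/\theta^{q-1}$ in place of $\xi$, $z$ and $A$. With this convention the orders of $A$ at all $b\in\P^1(\bar F)$ add up to $q-1$.

\begin{fact}\label{regular}
The order of $A$ is $-1$ at $\theta_1$, is $q$ at $\theta_2$, and is zero elsewhere. For every $b$, after translating $z$, the Taylor coefficients in $1/z$ of the affine coordinates of $S$ are integral at $b$.
\end{fact}
\begin{proof}
At $\theta_1$ and $\theta_2$ use the conjugate of the local isomorphism above. It gives the integrality, and it gives an integral equation $a_2z^q+a_3z+a_4=0$ with determinant $-a_2a_3$. By Fact \ref{firstorder} the order of this determinant is the intersection multiplicity of $C$ with $\bX$, namely $1$ at $\theta_1$ and $q$ at $\theta_2$. The point $v$ specializes to the $q$-fold root at $\theta_1$, so $a_3$ is a unit there. It specializes to the simple root at $\theta_2$, so $a_2$ is a unit there. This gives the two orders.

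Now let $b\ne\theta_1,\theta_2$. Over a finite extension $R$ of $\bar F[[\theta-b]]$, choose a root $z_0$ of (\ref{affine}) and $\varrho$ with $\varrho^{q-1}=A$. In the model $\P^1_R$ with coordinate $\varrho/(z-z_0)$, the $Q$ points of $\cX\cap C_\theta$ have distinct reductions. We show that the rational map $\varphi:\P^1_R\dashrightarrow S'$ is defined at the reduction $\mathfrak p$ of $v$.

First, $\varphi$ does not send the special fibre into $\cX$. The image of that fibre lies in $u(b)^\perp$, so otherwise it would be a point $P\in\cX$. As a map to $\P^r$, $\varphi$ has at most $d$ base points, so $u(b)^\perp$ would cut at least $(Q-d)P$ on $\cX$. Since $u(b)\notin\bX$, comparison with (\ref{fund}) would give a nonconstant function on $\cX$ of degree at most $d+1$. Riemann's inequality would then give $g\le dQ$, which is false.

Suppose that $\varphi$ is undefined at $\mathfrak p$. Resolve it, and let $E$ be the total exceptional divisor of the first blow-up of $\mathfrak p$. The divisor induced by $\cX$ on $\P^1_R$ consists of the $Q$ sections, so $\varphi^*\cX\cdot E\le1$. On the other hand $\varphi(E)$ contains an irreducible curve $\ell\ne\cX$ through $v$. This curve is not defined over $\K$, because $v$ is generic on $\cX$. Hence $\ell$ is nef, and Lemma \ref{hodge}(2) gives $\varphi^*\cX\cdot E\ge\ell\cdot\cX>1$, a contradiction.

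So $\xi$ is regular at $\mathfrak p$. Its derivative along the section $v$ is $1/\varrho$, and thus $\ord_bA\le0$. As the orders add up to $q-1$, equality holds for every such $b$. Then $\varrho$ is a unit, and the integrality follows.
\end{proof}

Normalize $z$ so that $z-1/\xi$ vanishes at $v$. By Fact \ref{regular} the Taylor coefficients then lie in $\bar F[\theta]$. In the same way $\eta$ gives a parameter $z'$ with coefficients in $\bar F[1/\theta]$, and $z-\theta z'\in\bar F[\theta,1/\theta]$. After translating $z$ and $z'$ by polynomials in $\theta$ and $1/\theta$ respectively, we have $z=\theta z'$. The coefficient of $z^{-i}$ is now a polynomial of degree at most $i$ in $\theta$. So the coordinates of $S$ are power series in $1/z$ and $\theta/z$.

We obtain a rational map $\psi:\P^2\dashrightarrow S$ in the coordinates $(z:1:\theta)$. It is regular and \'etale at $o:=(1:0:0)$, and $\psi(o)=v$. It sends the generic line through $o$ birationally onto $C_\theta$, so it is given by forms of degree $d$. It identifies $\P^2$, birationally over $S$, with
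\begin{equation}\label{universal}
\{(u,P)\in C\times S: u\cdot P=0\},
\end{equation}
which has degree $d$ over $S$. Since $\deg\psi\cdot\deg S=d^2$, there are no base points, and $\psi$ is a finite morphism.

\begin{fact}
The plane curve (\ref{affine}) is projectively equivalent to $\cH$.
\end{fact}
\begin{proof}
By Fact \ref{regular} and its proof, $A$ is a nonzero constant times $\theta^q$, and $B$ is a polynomial of degree at most $q+1$.

Consider the ring $\bar F[\theta,z]/(\theta^q,z^q+B)$. Over it, $P:=\psi(\theta,z)$ is a point of $\cX$ and $u(\theta)$ is a point of $\bX$, and they are orthogonal. Near $(u_2,u_2^{[1/q]})$ the divisor $u\cdot P=0$ of $\bX\times\cX$ is the graph $u=P^{[q]}$, by (\ref{fund}). Hence
$$
u(\theta)\equiv\psi^{[q]}(0,-B(\theta))\pmod{\theta^q}.
$$
Now $z\mapsto\psi^{[q]}(0,z)$ parametrizes $(S\cap u_2^\perp)^{[q]}=C$ birationally and sends $\infty$ to $u_1$. So $u(\theta)=\psi^{[q]}(0,\alpha\theta+\beta)$ with $\alpha\ne0$. Since $u_2$ is smooth on $C$, we get $B\equiv-\alpha\theta-\beta\pmod{\theta^q}$.

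Thus (\ref{affine}) has the shape $\sum a_{ij}Z_iZ_j^q=0$ with $(a_{ij})$ invertible. By Lang's theorem all such curves are equivalent.
\end{proof}

After a change of coordinates, $\psi$ restricts to a separable map $\cH\to\cX$ of degree $d$. This map is defined over $\K$, because $g\ge2$. So is $\psi$, because $d<Q$.

The $d$ points $o'\in\cH$ above $v$ are conjugate to $o$ over $F$. Each of them therefore identifies $\P^2$ with (\ref{universal}) over $S$. Comparing $o$ with $o'$ gives a birational self-map of $\P^2$ over $S$. It is biregular because $\psi$ is finite. It takes the lines through $o$ to the lines through $o'$, and so takes $o$ to $o'$.

Hence $\psi$ is Galois, with a group $G$ of order $d$. This group preserves $\cH=\psi^{-1}(\cX)$, and $\cX\cong\cH/G$ over $\K$. All automorphisms of $\cH$ are defined over $\fq$. The isomorphism is defined over $\fq$ as well, since Frobenius acts as $-q$ on both Jacobians and $g\ge2$. This proves the proposition, given the claim.

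\smallskip
({\em Proof of Claim \ref{subline}.}) For a place $w$ of $F$, let $\C_w$ be the completed algebraic closure of $F_w$, with $\log|\cdot|=-\ord_w$. Vectors and forms carry the maximum norm.

\begin{fact}\label{loss}
There are integers $m_w\ge0$ with $\sum m_w=O(dQ)$ such that $\log\|\Phi(\theta\wedge\cdot)\|\ge-m_w$ for every line $\theta$ of the pencil over $\C_w$ with $\|\theta\|=1$.
\end{fact}
\begin{proof}
Let $\Theta$ be the Pl\"ucker class on $\Pi_0$. Then $\Theta^2=(t+1)Q$ and $K_{\Pi_0/\cX}\equiv-2\Theta+(t+1)Qf$.

The form $\Phi(\theta\wedge e)$ is $u(\theta)\cdot e$ times a form in $e$ independent of $\theta$. So these forms, as $e$ varies, span a subsystem of $|d\Theta|$ that defines $u$. Let the fibre over $w$ be a fixed component $n_w$ times. Then
$$
\rho^*\bar L\equiv d\Theta-nf-\sum\mu_iE_i,\qquad n\ge\sum n_w,
$$
where the $E_i$ are the total exceptional divisors and the $\mu_i\ge0$ are the multiplicities of the base points. Each $E_i$ is bounded by the fibre containing it. So we may take $m_w:=n_w+\sum_{E_i\mapsto w}\mu_i$. Now
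$$
K_{\Pi/\cX}\cdot\rho^*\bar L=-d(t+1)Q+2n+\sum\mu_i .
$$
The surface $\Pi$ maps birationally onto the divisor $u\cdot P=0$ of $\bar S'\times\cX$. Adjunction on that divisor bounds the left side by $Q\,K_{S'}\cdot L+2dQ\le2dQ$. Hence $\sum m_w\le d(t+3)Q$.
\end{proof}

We use the tree of the Berkovich line over $\C_w$; see \cite{br}. A coordinate on the pencil determines a point of the tree, and this point gives norms on binary forms and on cotangent vectors. The {\em standard} point is the one given by $\Pi_0$.

By Fact \ref{loss}, the reduction of the cycle $\bar S\cap\theta^\perp$ is constant on discs of radius less than $\exp(-m_w)$. The same is then true of $u(\theta)$. So a point of the tree at which $u$ has nonconstant reduction lies within distance $m_w$ of the standard point.

Identify $\K(\bX)$ with $F^{1/q}$ by means of $u_2$. Let $x_w$ be a quotient of two general constant linear forms. Then $dx_w$ generates the differentials of $\bX$ at $w$, and the two forms have no common zero on $\bar S\cap w^\perp$. Since $C$ is tangent to $\bX$ at $u_2$, differentials of $\bX$ are cotangent vectors to the pencil at $\theta_2$.

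\begin{fact}\label{point}
There is a point $\zeta_w$ of the tree at which $u$ has nonconstant reduction and the cotangent vector $dx_w$ at $\theta_2$ has norm at most $1$.
\end{fact}
\begin{proof}
Put $\chi:=x_w(u(\theta))-x_w(u_2)$. The function $\log|\chi|$ is piecewise affine on the tree. Its slopes are integers, and the outgoing slopes at each point add up to zero. So there is a path from $\theta_2$ to a pole of $\chi$ along which the slope is always at least $1$. Let $\zeta_w$ be the point of this path where $|\chi|=1$.

The reduction of $\chi$ at $\zeta_w$ is nonconstant, and hence so is that of $u$. Take a coordinate in which the path runs from $0$ to $\infty$ and $\zeta_w$ has radius $1$. Then $|\chi|\le\varrho$ at radius $\varrho\le1$, so $|\chi'(0)|\le1$.
\end{proof}

From now on $\|\cdot\|_w$ refers to $\zeta_w$, which is the standard point for almost all $w$. Let $\Delta_w\le1$ be the chordal distance from $\theta_1$ to $\theta_2$ for $\zeta_w$. Moving the point of the tree changes $\log\Delta_w$ by at most the distance moved. Also $h(\theta_1)=k$ and $h(\theta_2)\le t+1$. Therefore
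\begin{equation}\label{distance}
-\sum_w\log\Delta_w\le Q(h(\theta_1)+h(\theta_2))+\sum m_w\le kQ+O(dQ).
\end{equation}

Suppose that $\Psi$ is not special. Let $\Psi_j$ be its first coefficient that is not special, and let $\sigma\ne0$ be the class of $\Psi_j$ modulo special forms. By Fact \ref{firstorder}, $j\ge2$. The class $\sigma$ is the leading term along $\cX$ of a section of a quotient bundle. So it does not depend on how the pencil is trivialized off $\cX$, and it scales as $\Psi_0$ does when $\Psi$ is multiplied by a unit. We estimate
$$
\Sigma:=\sum_w\log\bigl(\|\sigma\|_w/\|\Psi_0\|_w\bigr)
$$
in two ways.

{\em Upper bound.} Blow up points of $\cX$ on $S'$ until the tangent plane extends to a morphism near $\cX$. Each blow-up lowers the degree on $\cX$ of the moving part of the Gauss system. So at most $\nu Q$ are needed, and afterwards $\cX^2\ge kQ-O(Q)$.

Let $\tau,y_w$ be local coordinates at $w$ on this surface, with $\cX$ given by $y_w=0$. Giving $y_w$ a value $\lambda\in\C_w$ with $|\lambda|<\exp(-m_w)$ defines a point $v_\lambda\in S(\C_w)$, and $v_0=v$. It is a generic point of $S$ for all but countably many $\lambda$. A local trivialization identifies its pencil with that of $v$.

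By Fact \ref{loss}, the cycle $\bar S\cap\theta^\perp$ has the same reduction for $v_\lambda$ as for $v$, for every $\theta$. For generic $v_\lambda$, each of the two cycles is a moving point plus a cycle independent of $\theta$. The moving point $u(\theta)$ has infinitely many reductions. Hence the two fixed cycles have the same reduction, and so do the two moving points.

At $\zeta_w$ the map $u$ reduces to a curve in $w^\perp$, which is not $\bX$. So there is a residue class at $\zeta_w$ on which $u$ reduces to a point outside $\bX$. By the last paragraph, the form $\Psi$ at $v_\lambda$ has no root in this class. Put the class at infinity and make $\Psi$ monic. Its coefficients are then meromorphic functions of $\lambda$, bounded by $1$ outside a countable set. So they are analytic and bounded by $1$ on the disc $|\lambda|<\exp(-m_w)$.

Let $a_w\in F^*$ be the restriction of $y_w/y$ to $\cX$. Cauchy's inequality gives
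$$
\log\bigl(\|\sigma\|_w/\|\Psi_0\|_w\bigr)\le j(m_w-\ord_wa_w).
$$
Since $\sum\ord_wa_w=\cX^2$, we obtain
\begin{equation}\label{upper}
\Sigma\le-j\,(kQ-O(dQ)).
\end{equation}

{\em Lower bound.} Write $\Psi_0=l_1l_2^q$, where $l_i$ is a linear form over $F^{1/q}$ vanishing at $\theta_i$. Then
$$
\sigma=\sum_{i=2}^{q-1}\sigma_i\,l_2^il_1^{Q-i}.
$$
Take the least $i$ with $\sigma_i\ne0$. Expanding in an orthonormal basis that contains a multiple of $l_2$, we find
$$
\frac{\|\sigma\|_w}{\|\Psi_0\|_w}\ge|\sigma_i|\,\Delta_w\left(\frac{\|l_1\|_w\Delta_w}{\|l_2\|_w}\right)^{q-i}=|\sigma_i|\,\Delta_w\,\|\kappa\|_w^{-(q-i)},
$$
where $\kappa$ is the cotangent vector $d(l_2/l_1)$ at $\theta_2$.

Now $\kappa$ is a nonzero differential of $\bX$, so its divisor has degree $2g-2\ge0$. Fact \ref{point} gives $\|\kappa\|_w\le|\kappa/dx_w|$, and therefore $\sum\log\|\kappa\|_w\le0$. The product formula for $\sigma_i$ and (\ref{distance}) now give
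$$
\Sigma\ge-kQ-O(dQ).
$$
Since $j\ge2$ and $d=O(\eps^2k)$, this contradicts (\ref{upper}). The claim is proved.

\medskip
{\bf 4. Case $g\ge q^2/p$.} Here $d\le(1+O(\eps))q^2/(2g)<p$. So the last assertion of the theorem follows from Proposition \ref{prop1} and the next result.

\begin{proposition}\label{prop2}
If $d<p$, then $\delta=1$.
\end{proposition}
\begin{proof}
Let $x,y$ be general affine coordinates. For $P\in S$ and $u\in\bar S\cap P^\perp$, let $\theta(u,P)$ and $\lambda(u,P)$ be the first and second Hasse derivatives of $y$ with respect to $x$ along $S\cap u^\perp$ at $P$.

Let $G(x,y,z)=0$ be a general projection of $S$ to $\P^3$. Every affine coordinate of $S$ is a polynomial of degree at most $d$ divided by $G_z$. Implicit differentiation thus gives $\theta=A_1/A_0$ and $\lambda=A_2/A_0^3$. The $A_i$ are forms of degree $O(d)$ in $P$. In $u$, the forms $A_0,A_1$ are linear and $A_2$ is cubic.

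{\em Step 1. On $C$, the function $\lambda$ is a polynomial of degree at most $3$ in $\theta$.}

Take four general constant vectors $e_i$ and points $c_i\in C\cap e_i^\perp$. By Bertini's theorem for $I$, the $d$ points of $C\cap e_i^\perp$ are conjugate over $F$. So $h(c_i)\le1$ by (\ref{chow}). Let $U$ be the polynomial of degree at most $3$ with $U(\theta(c_i))=\lambda(c_i)$ for all $i$. Its coefficients have a common pole divisor of degree $O(dQ)$. Here and below, degrees over an extension of $F$ are divided by the degree of the extension. Put
$$
\chi:=\lambda(u_1)-U(\theta(u_1)).
$$
By (\ref{fund}), $\theta(u_1)$ and $\lambda(u_1)$ are the derivatives of $y$ along $\cX$. Their poles are bounded respectively by one and three times the zero divisor of $dx$, which has degree $kQ$. So $\chi$ has at most $3kQ+O(dQ)$ poles.

For each $i$, the section $u_1\cdot e_i$ vanishes to order $q$ at $Q$ places. These $4Q$ places are distinct and avoid any given finite set. At each of them Hensel's lemma gives a point of $C\cap e_i^\perp$ congruent to $u_1$ to order $q$. By conjugacy, this point is $c_i$ at a proportion $1/d$ of the places above.

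So if $\chi\ne0$, it has at least $4Qq/d-O(dQ)\ge4kQ-O(dQ)$ zeros, which is too many. Hence $\chi=0$. Then $U$ is determined by $u_1,c_1,c_2,c_3$, and letting $e_4$ vary shows that $\lambda=U(\theta)$ on $C$.

{\em Step 2. The same holds on $\tilde C$.}

Suppose not. Take five general constant vectors $e_i$, and let $Z\to S$ be the fibre product of the five covers
$$
\{(u,P)\in(\bar S\cap e_i^\perp)\times S: u\cdot P=0\}.
$$
It is finite and flat of degree $d^5$, and \'etale over $v$. Form the determinant whose rows are $A_0^3\cdot(1,\theta,\theta^2,\theta^3,\lambda)$ at the five points. It is nonzero on every component of $Z$. It has degree $O(d)$ in $P$ and degree $3$ in each of the five points.

Its norm therefore defines a divisor on $S$ of degree $O(d^7)$. By Step 1 this divisor contains $d^5\cX$. So $Q=O(d^2)$, which is false.

{\em Step 3.} By Step 2, differentiation along the curves $S\cap u^\perp$ preserves the field $\K(S)(\theta)$. So $\theta$ determines the Taylor expansion of $S\cap u^\perp$ at $\tilde v$ in all orders less than $p$.

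If $\tilde\delta>1$, the generic fibre of the separable map $\tilde\phi$ contains two distinct points $u,u'$. Then $u'^\perp$ meets the irreducible curve $S\cap u^\perp$ with multiplicity at least $p>d$ at $\tilde v$, and so contains it. This is impossible, since that curve spans $u^\perp$. Hence $\delta\le\tilde\delta=1$.
\end{proof}

\medskip
{\bf 5.} It remains to prove $(1)\Rightarrow(2)$.

\begin{proposition}
Let $\cX=\cH/G$ have genus $g\ge q^{3/2}$, and put $n:=|G|$. Then $N\ge(n+3)/2\ge q^2/(4g)$.
\end{proposition}
\begin{proof}
The Riemann--Hurwitz formula gives $n<Q$. The inequality $q^3+1\le n\,\#\cX(\fq)$ gives $n\ge q^2/(2g)-1$.

The group $G$ acts on $\P^2$. The products of the $G$-translates of a linear form define a base-point-free system on $\P^2/G$, whose class $L$ pulls back to $\cO(n)$. Let $Y$ be a desingularization of $\P^2/G$. Then $L^2=n$, and $K_Y\cdot L\le-3$ because the quotient map is separable. The surface $Y$ is separably unirational, hence rational. So the Riemann--Roch theorem gives $h^0(Y,L)\ge1+(n+3)/2$.

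Since $n<Q$, these sections restrict injectively to $\cX$. The product formed from the tangent of $\cH$ at a rational point cuts $(q+1)P_0$ on $\cX$, with $P_0$ rational. So $L$ restricts to $\cD$, and the result follows.
\end{proof}

\end{document}
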